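\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Gersten conjecture for hermitian Witt groups]
{A short proof of the Gersten conjecture for hermitian Witt groups}
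\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gille and Panin on the exactness of the
Gersten-Witt complex of an Azumaya algebra with involution over a local ring
essentially smooth over a field or a discrete valuation ring. A form is first
deformed along the affine line and then killed by a trace. Neither dualizing
complexes nor a normalization lemma are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a regular local ring in which $2$ is a unit, $K$ its fraction
field, and $(A,\tau)$ an Azumaya $R$-algebra with an involution of the first or
second kind. Extending a construction of Balmer and Walter~\cite{BW},
Gille~\cite{Gi07,Gi09} attached to these data and a sign $\epsilon=\pm1$ a complex
of Witt groups of $\epsilon$-hermitian forms
\begin{equation}\label{GW}
0\to\W_\epsilon(A)\to\W_\epsilon(A_K)\to
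\bigoplus_{\hgt\fq=1}\W_\epsilon(A_{k(\fq)})\to
\bigoplus_{\hgt\fq=2}\W_\epsilon(A_{k(\fq)})\to\cdots ,
\end{equation}
where $k(\fq)$ is the residue field at $\fq$. The Gersten conjecture predicts
that \eqref{GW} is exact.

For $A=R$ this was proved by Balmer, Gille, Panin and Walter~\cite{BGPW} if $R$
contains a field, and by Jacobson~\cite{Ja} if $R$ is unramified of mixed
characteristic. Panin~\cite{Pa} has an approach to the case $A=R$ through moving
lemmas over a discrete valuation ring. Algebras extended from a ground field were
treated by Gille~\cite{Gi13}, and rings of small dimension by Bayer-Fluckiger,
First and Parimala~\cite{BFP} and by First~\cite{Fi}. Gille and Panin~\cite{GP}
proved the conjecture for all $(A,\tau)$ if $R$ is essentially smooth over a
field or a discrete valuation ring. We give a simpler proof of their theorem, in
the following form.

\begin{introthm}
Let $V$ be a field or a discrete valuation ring. Assume that the regular local
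ring $R$ is a filtered colimit of smooth $V$-algebras, for instance the
localization of a smooth $V$-algebra at a prime ideal. Then \eqref{GW} is exact
for every Azumaya algebra with involution of the first or second kind over $R$,
and for both signs.
\end{introthm}

By Popescu's theorem this includes the rings that contain a field or are
geometrically regular over a discrete valuation ring, which are reached
in~\cite{GP} by a further limit argument.

Here is an outline of the proof. One has to show that a symmetric space
$(M,\varphi)$ in the derived category of $A$ with support of codimension
$\geq p+1$ becomes Witt trivial when supports of codimension $\geq p$ are allowed.
A short computation with lattices reduces this to supports that do not contain
the special fibre over $V$. Then there are two steps.

\smallskip
\emph{Deformation.} The space $(M,\varphi)$ is the value at $y=0$ of a space over
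$A\otimes_RR[y]_{(\fm,y)}$ that becomes acyclic when some monic polynomial $g$ is
inverted. To see this we descend $A$ and $(M,\varphi)$ to a smooth $V$-algebra
$R_0$. Over $R\otimes_VR_0$ we then have two algebras, and the scheme of
isomorphisms between them is smooth over $R$ and has a section. By prime avoidance
we cut out the germ of a curve through this section. Zariski's main theorem lets
us replace the curve by the affine line.

\smallskip
\emph{Specialization.} The deformed space is defined over $R[y][1/e]$ for some
$e$. We take its trace along the zeros of a pencil $yh+se$ of monic polynomials.
The result is a unit multiple of $(M,\varphi)$ at $s=0$ and is zero at $s=1$, so
homotopy invariance applies.

\smallskip
The proof in~\cite{GP} uses coherent Witt groups and their transfers, the zero
theorem of~\cite{Gi13}, the normalization lemmas of Quillen~\cite{Qu} and
Gillet-Levine~\cite{GL}, a theorem of Ojanguren and Panin~\cite{OP01} on making
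two algebras isomorphic, and Gille's theorem~\cite{Gi20} on discrete valuation
rings. We use none of these. Beyond the construction of \eqref{GW} and standard
commutative algebra, our inputs are Zariski's main theorem and Karoubi's theorem
on the Witt groups of a polynomial ring.

Many of the ideas are borrowed. Relative curves with a section go back to
Quillen~\cite{Qu}. The use of Zariski's main theorem for quasi-finite supports and
the separate treatment of the special fibre come from~\cite{GL}, as they do
in~\cite{GP}. Combining a trace with homotopy invariance is the method of Ojanguren
and Panin~\cite{OP99,OP01}, and the comparison of the two pull-backs of $A$ is also
theirs. The passage from a curve to the line is a local variant of Lindel's
lemma~\cite{Li}, compare~\cite[\S6]{Ce}. Balmer~\cite{Ba01b} used excision and
homotopy invariance for the case $A=R$ over an infinite field. The simplification
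comes from choosing the curve inside the scheme of isomorphisms, and only as a
germ. We never need the support to be finite over $R$, and we bound its
codimension only afterwards, by Krull's theorem.

Sections~\ref{Review}--\ref{Complex} collect the tools. In Section~\ref{Main} we
state the two steps as lemmas and deduce the theorem. The lemmas are proved in
Sections~\ref{PfDef} and~\ref{PfSpec}.

\section{Review of derived hermitian Witt groups}\label{Review}

\begin{para}\label{Notation}
{\bf Notations and conventions.}
Throughout, $2$ is invertible, and regular rings are noetherian of finite Krull
dimension. An \emph{algebra with involution} over a commutative ring $R$ will mean
a separable $R$-algebra $A$, finitely generated and projective as an $R$-module,
with an $R$-linear involution $\tau$. It is \emph{Azumaya} if its centre is $R$
(first kind), or is quadratic \'etale over $R$ with fixed ring $R$ (second kind).
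We write $A_S=S\otimes_RA$ and usually omit $\tau$.

Let $\D(A)$ be the homotopy category of bounded complexes of finitely generated
projective $A$-modules, with the duality given by $\Hom_A(-,A)$ and $\tau$. Its
Witt groups in the sense of Balmer~\cite{Ba00} are denoted by $\W^i(A)$. Their
elements are the classes of $i$-symmetric spaces, and
$\W^{1-\epsilon}(A)=\W_\epsilon(A)$ by~\cite{Ba01a}. The integer $i$ is arbitrary
in what follows, and \emph{space} means $i$-symmetric space.

The support of $M\in\D(A)$ is the closed set of those $\fq\in\Spec R$ for which
$M_\fq$, or equivalently $k(\fq)\otimes_RM$, is not acyclic. It therefore commutes
with arbitrary base change. For an ideal $\fa\subseteq R$ and a commutative
$R$-algebra $S$, let $\D_\fa(A_S)\subseteq\D(A_S)$ consist of the complexes
supported in $\Spec S/\fa S$, and let $\W^i_\fa(A_S)$ be its Witt groups.

If $R$ is regular, then $A$ has finite global dimension and $\D(A)$ is the bounded
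derived category of finitely generated $A$-modules, see~\cite[\S2.2]{Fi}. In this
case the finitely generated $A/\fa A$-modules generate $\D_\fa(A)$ as a
triangulated category.
\end{para}

\begin{para}\label{Loc}
{\bf Localization.}
Let $R$ be regular, $\fb$ an ideal and $T\subseteq R$ a multiplicative set. Let
$\mathcal K\subseteq\D_\fb(A)$ consist of the complexes $M$ with $T^{-1}M$ acyclic.
Morphism groups commute with localization, and the generators just mentioned lift,
so $\D_\fb(A)/\mathcal K=\D_\fb(T^{-1}A)$. Balmer's localization
theorem~\cite[Thm.~6.2]{Ba00} thus gives a natural exact sequence
\[
\cdots\too\W^i(\mathcal K)\too\W^i_\fb(A)\too\W^i_\fb(T^{-1}A)
\xrightarrow{\ \partial\ }\W^{i+1}(\mathcal K)\too\cdots .
\]
\end{para}

\begin{para}\label{Homotopy}
{\bf Homotopy invariance.}
We use the following theorem of Karoubi, see~\cite{Ka75} and, for Balmer's groups
in all degrees, \cite{Ka06}.

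\smallskip\noindent
\emph{Let $\Lambda$ be a noetherian ring of finite global dimension, not
necessarily commutative, with an involution and with $1/2\in\Lambda$. Extend the
involution to $\Lambda[s]$ by fixing $s$. Then $\W^i(\Lambda)\to\W^i(\Lambda[s])$
is bijective for all $i\in\Z$.}

\smallskip\noindent
It follows that $\W^i_\fa(A)\to\W^i_\fa(A[s])$ is bijective for every regular ring
$R$ and every ideal $\fa$. Indeed, the case $\fa=0$ is the theorem. If
$\fa=\fb+aR$, we apply~\ref{Loc} with $T=\{1,a,a^2,\dots\}$ to $R$ and to $R[s]$,
and conclude by the five lemma and induction on the number of generators. In
particular
\begin{equation}\label{HI}
\eta|_{s=0}=\eta|_{s=1}\quad\text{in }\W^i_\fa(A)
\qquad\text{for all }\eta\in\W^i_\fa(A[s]).
\end{equation}
\end{para}

\begin{para}\label{Trace}
{\bf The trace.}
Let $C$ be a commutative $R$-algebra, $F\in C[y]$ monic of degree $r\geq1$, and
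$E=C[y]/(F)$. Let $\lambda:E\to C$ be the coefficient of $y^{r-1}$ in the basis
$1,y,\dots,y^{r-1}$. The pairing $\lambda(uv)$ is perfect, because its matrix is
triangular with respect to the antidiagonal and has ones on the antidiagonal. Hence
composition with $\lambda\otimes\id_A$ is a bijection
\[
\Hom_{A_E}(P,A_E)\too\Hom_{A_C}(P,A_C)
\]
for every $A_E$-module $P$. Since $\lambda\otimes\id_A$ is $A_C$-bilinear and
commutes with the involutions, restriction of scalars becomes a duality preserving
functor on finitely generated projective modules. This is Scharlau's transfer.
Applying it degreewise we get a duality preserving functor
\[
\tr_F:\D_\fa(A_E)\too\D_\fa(A_C),
\]
which commutes with base change in $C$.

If $F=yh$ with $h(0)\in C^\times$, then $E=C\times C[y]/(h)$. The unit element of
the first factor is $h/h(0)$, so on this factor $\tr_F$ just multiplies forms by
$h(0)^{-1}$.
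\end{para}

\section{Two technical lemmas}\label{Tech}

Both lemmas are well known. We include their proofs for completeness.

\begin{lemma}\label{Isom}
Let $(A_1,\tau_1)$ and $(A_2,\tau_2)$ be algebras with involution over a
commutative ring $Q$. The functor of isomorphisms $(A_1,\tau_1)\to(A_2,\tau_2)$ is
represented by a smooth affine $Q$-scheme.
\end{lemma}

\begin{proof}
It is defined by finitely many equations in the affine scheme of module
isomorphisms. It remains to lift an isomorphism given modulo an ideal $N$ of
square zero, where after a base change we can assume $N\subseteq Q$. Choose a
linear lift. Its failure to be multiplicative is a Hochschild $2$-cocycle of $A_1$
with values in $NA_2$, and this is a coboundary because $A_1$ is separable. So some
lift $\alpha$ is an algebra homomorphism, and $\alpha'=\tau_2\alpha\tau_1$ is
another one. As $(\alpha-\alpha')(a)\cdot(\alpha-\alpha')(b)=0$ for all $a,b$, the
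lift $(\alpha+\alpha')/2$ is again an algebra homomorphism. It commutes with the
involutions, and it is bijective because it is so modulo $N$.
\end{proof}

\begin{lemma}\label{Excision}
Let $B\to S$ be a flat homomorphism of regular rings, $J\subseteq B$ an ideal with
$B/J\xrightarrow{\simeq}S/JS$, and $A$ an algebra with involution over $B$. Then
$\D_J(A)\to\D_J(A_S)$ is an equivalence. In particular, every space in $\D_J(A_S)$
is isometric to the base change of a space in $\D_J(A)$.
\end{lemma}

\begin{proof}
The map $X\to S\otimes_BX$ is bijective for $B$-modules $X$ killed by $J$, and so,
by flatness, for those killed by a power of $J$. For $N,N'\in\D_J(A)$ the module
$X=\Hom(N,N')$ is of this kind, and $S\otimes_BX=\Hom(N_S,N'_S)$. So the functor is
fully faithful. Its essential image is triangulated and contains the finitely
generated modules over $A_S/JA_S=A/JA$, so it is everything by~\ref{Notation}. The
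last claim holds because the functor preserves the dualities.
\end{proof}

\section{The hermitian Gersten-Witt complex}\label{Complex}

\begin{para}\label{Construction}
{\bf The filtration by codimension.}
Let $R$ be regular local and $A$ Azumaya with involution. Let
$\D^p=\D^p(A)\subseteq\D(A)$ consist of the complexes whose support has
codimension $\geq p$. The complex \eqref{GW} is obtained by splicing the
localization sequences
\[
\cdots\to\W^i(\D^{p+1})\to\W^i(\D^p)\to\W^i(\D^p/\D^{p+1})
\xrightarrow{\ \partial\ }\W^{i+1}(\D^{p+1})\to\cdots ,
\]
see~\cite{Gi07,Gi09} or~\cite[\S4]{Fi}. Its term of degree $p\geq0$ is
$\W^{p+1-\epsilon}(\D^p/\D^{p+1})$, and $\W^i(\D^p/\D^{p+1})=0$ if $i-p$ is odd.
Suppose that
\begin{equation}\label{Zero}
\W^i(\D^{p+1})\too\W^i(\D^p)\quad\text{is zero for all $i\in\Z$ and $p\geq0$.}
\end{equation}
Then the localization sequences break up into short exact sequences, and so
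\eqref{GW} is exact.
\end{para}

\begin{para}\label{Residue}
{\bf Discrete valuation rings.}
Let now $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field
$k$. By~\ref{Construction} we have $\W^i(\D^1)=0$ for even $i$. For odd $i$, the
map $\partial:\W^{i-1}(A_K)\to\W^i(\D^1)$ is the differential
$\W_\epsilon(A_K)\to\W_\epsilon(A_k)$ of \eqref{GW}. Up to sign this is the second
residue map \cite[\S3 and Thm.~4.1]{Fi}: if $P$ is a lattice in an
$\epsilon$-hermitian space with form $h$, and its dual lattice
$P^\#=\{x\mid h(x,P)\subseteq A\}$ satisfies $\pi P^\#\subseteq P\subseteq P^\#$,
then the class of $h$ is sent to $(P^\#/P,\ \pi h\bmod\pi)$.

The next lemma is known \cite{Gi20,BFP}. Here is a direct proof.
\end{para}

\begin{lemma}\label{DVR}
If $R$ is a discrete valuation ring, then $\W^i(A)\to\W^i(A_K)$ is injective for
all $i\in\Z$.
\end{lemma}

\begin{proof}
By~\ref{Residue} and the localization sequence it suffices to show that every
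$\epsilon$-hermitian space $(U,b)$ over $A_k$ is a second residue up to Witt
equivalence. If $A_k$ is not simple, then $\tau$ interchanges its two factors and
$\W_\epsilon(A_k)=0$. So let $A_k$ be simple. Then $U^n=U\oplus U^{n-1}$ is free
for some $n\geq1$. Lift it to a free $A$-module $P$, lift $b^{\perp n}$ to an
$\epsilon$-hermitian form $H$ on $P$, and lift the projection onto $U^{n-1}$ to an
endomorphism $f$ of $P$. Put
\[
h(u,v)=H(fu,fv)+\pi H(u,v).
\]
The radical of $h\bmod\pi$ is $U$. So if $L\subseteq P$ is the preimage of $U$, then
$P^\#\cap\pi^{-1}P=\pi^{-1}L$. Since $fL\subseteq\pi P$, we have $h\equiv\pi H$
modulo $\pi^2$ on $L$. Hence $\pi h\bmod\pi$ is the form $b$ on
$\pi^{-1}L/P\simeq U$. If $x\in P^\#$ and $\pi^2x\in P$, then $\pi x$ lies in
$\pi^{-1}L$, and its class is in the radical of $b$ because $h(x,L)\subseteq A$.
Thus $\pi x\in P$. It follows that $P^\#=\pi^{-1}L$. So $h$ is nondegenerate over
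$K$, and its second residue is $(U,b)$.
\end{proof}

\section{The main theorem}\label{Main}

\begin{para}\label{Setup}
Let $V$ be a field or a discrete valuation ring, and let $(R,\fm)$ be a regular
local ring which is a filtered colimit of smooth $V$-algebras. Let $k=R/\fm$, let
$K$ be the fraction field of $R$, and let $A$ be an Azumaya algebra with involution
over $R$.

Let $\pi$ generate the maximal ideal of $V$, so that $\pi=0$ if $V$ is a field. We
can assume $\pi\in\fm$, since otherwise we replace $V$ by its fraction field. The
ring $R/\pi R$ is a filtered colimit of regular local rings, hence a domain. So
$\fp:=\pi R$ is a prime ideal of height at most one. Finally we put
\[
B:=R[y]_{(\fm,y)} .
\]
\end{para}

\begin{theorem}\label{MainThm}
In this situation \eqref{Zero} holds. Hence \eqref{GW} is exact for
$\epsilon=\pm1$.
\end{theorem}

\begin{corollary}
The complex \eqref{GW} is exact for every regular local ring with $1/2$ that
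contains a field, or is flat with geometrically regular fibres over a discrete
valuation ring.
\end{corollary}

\begin{proof}
By Popescu's theorem~\cite[Tag 07GC]{SP} such a ring is a filtered colimit of
smooth algebras over its prime field, respectively over the valuation ring.
\end{proof}

The theorem follows from two lemmas, which are proved in the last two sections.

\begin{lemma}[Deformation]\label{Def}
Let $(M,\varphi)$ be a space in $\D(A)$ with $M_\fp$ acyclic. Then there are a
space $(N,\psi)$ in $\D(A_B)$ and a monic polynomial $g\in R[y]$ such that
$N[1/g]$ is acyclic and $(N,\psi)|_{y=0}\simeq(M,\varphi)$.
\end{lemma}

\begin{lemma}[Specialization]\label{Spec}
Let $(N,\psi)$ be a space in $\D(A_B)$ such that $N[1/g]$ is acyclic for some monic
polynomial $g\in R[y]$. If $(M,\varphi):=(N,\psi)|_{y=0}$ lies in $\D^{p+1}(A)$,
then its class in $\W^i(\D^p(A))$ is zero.
\end{lemma}

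\begin{para}
{\bf Proof of Theorem~\ref{MainThm}.}
Let $(M,\varphi)$ be a space in $\D^{p+1}(A)$, and let $x$ be its class in
$\W^i(\D^p(A))$. If $M_\fp$ is acyclic, the two lemmas give $x=0$. This is
automatically the case unless $p=0$ and $\hgt\fp=1$.

In the remaining case $x\in\W^i(A)$ vanishes over $K$, hence over $R_\fp$ by
Lemma~\ref{DVR}. By~\ref{Loc}, applied with $\fb=0$ and $T=R\setminus\fp$, the
class $x$ is also represented by a space that is acyclic at $\fp$. Such a space
lies in $\D^1(A)$, so $x=0$ by the first case.\qed
\end{para}

\section{Proof of Lemma~\ref{Def}}\label{PfDef}

We can assume that $M$ is not acyclic. Choose $t\in R\setminus\fp$ with $M[1/t]$
acyclic. Then $t\in\fm$.

\begin{para}\label{Family}
{\bf A smooth family with constant algebra.}
We first construct a local $R$-algebra $S$ essentially of finite type, an
$R$-algebra homomorphism $\Delta:S\to R$, a space $(M',\varphi')$ in $\D(A_S)$ and
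a nonunit $t'\in S$, such that
\begin{itemize}
\item[(a)] $S$ and $S/\fm S$ are regular, and $\dim S=\dim R+\dim S/\fm S$;
\item[(b)] $\Delta^*(M',\varphi')\simeq(M,\varphi)$, and $M'[1/t']$ is acyclic;
\item[(c)] $t'\notin\fm S$.
\end{itemize}

The algebra $A$ with its involution and a separability idempotent, the space
$(M,\varphi)$, and a contraction of $M[1/t]$ are described by finitely many
elements and equations. So there is a smooth $V$-algebra $R_0$ with a $V$-algebra
map $R_0\to R$ over which $A$, $(M,\varphi)$ and $t$ have models $A_0$,
$(M_0,\varphi_0)$ and $t_0$, with $M_0[1/t_0]$ acyclic.

Over $Q:=R\otimes_VR_0$ we have the two algebras with involution
$Q\otimes_{R_0}A_0$ and $Q\otimes_RA$. Let $\Spec Q'$ be the scheme of isomorphisms
from the first to the second. It is smooth over $Q$ by Lemma~\ref{Isom}, and
therefore over $R$. Both algebras become $A$ under the multiplication map $Q\to R$.
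The identity of $A$ thus extends this map to $\Delta:Q'\to R$. Let $S$ be the
localization of $Q'$ at $\Delta^{-1}(\fm)$. It satisfies (a).

Let $t'\in S$ be the image of $t_0$. It is a nonunit since $\Delta(t')=t$. Let
$(M',\varphi')$ be the base change of $(M_0,\varphi_0)$ to $S$, viewed over $A_S$
by means of the universal isomorphism. Then (b) holds.

To check (c), let $\fm_0\subset R_0$ be the preimage of $\fm$. The maps
\[
R_0/\pi R_0\too k\otimes_{V/\pi V}R_0/\pi R_0=Q/\fm Q\too S/\fm S
\]
are flat. So $(R_0/\pi R_0)_{\fm_0}\to S/\fm S$ is flat and local, hence injective.
The element $t_0$ is nonzero in $(R_0/\pi R_0)_{\fm_0}$, because its image $t$ in
$R/\pi R$ is nonzero. This proves (c).
\end{para}

\begin{para}\label{Curve}
{\bf Cutting down to a curve.}
Let $I=\Ker\Delta$. It maps onto the maximal ideal $\fn$ of $S/\fm S$. The image of
$t'$ is a nonzero element of $\fn$, so $\dim S/\fm S\geq1$. Suppose that this
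dimension is at least $2$. By prime avoidance there is $f\in I$ whose image in
$S/\fm S$ lies neither in $\fn^2$ nor in any of the finitely many primes of height
one containing $t'$. Then $S/fS$ and $S/(\fm S+fS)$ are regular, and both
dimensions have dropped by one. Moreover $f$ generates a prime of height one in
$S/\fm S$, which cannot contain $t'$. So (a)--(c) remain true for $S/fS$.

Repeating this, we can assume that $S/\fm S$ is a discrete valuation ring and
$\dim S=\dim R+1$. As $S$ and $S/I=R$ are regular, we then have $I=zS$ for some
$z$, which is a uniformizer of $S/\fm S$. Put $w:=z^2t'$. Then $w\in I^2$, the
complex $M'[1/w]$ is acyclic, and $S/(\fm S+wS)$ is finite over $k$.
\end{para}

\begin{para}\label{Line}
{\bf From the curve to the line.}
Zariski's main theorem~\cite[Tag 052V]{SP} says that a local $R$-algebra $C$,
essentially of finite type and with $C/\fm C$ nonzero and finite over $k$, is a
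localization of a finite $R$-algebra. So $S/wS=G_\fq$ for a finite $R$-algebra $G$
and a prime $\fq$ of $G$.

Let $I_G$ be the kernel of the surjection $G\to R$ induced by $\Delta$. Since $R$ is
local, $\fq$ is the only maximal ideal containing $I_G$, and $(I_G)_\fq=I/wS$ is
principal. So $I_G$ is a locally principal ideal of the semilocal ring $G$, and
therefore $I_G=dG$ for some $d$. Lift the image of $d$ in $S/wS$ to $d'\in S$. Then
$I=d'S+wS$, and $w\in I^2$ gives $I=d'S$ by Nakayama's lemma.

Consider the local homomorphism of $R$-algebras $B\to S$ with $y\mapsto d'$. It
induces the identity $B/yB=R=S/d'S$, so it is surjective on completions. As both
rings are regular of dimension $\dim R+1$, we get $\widehat B=\widehat S$. In
particular $B\to S$ is flat.

View $G$ as an $R[y]$-algebra by $y\mapsto d$. The finite $B$-algebra
$B\otimes_{R[y]}G$ reduces to $G/dG=R$ modulo $y$, so it is a quotient of $B$ by
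Nakayama's lemma. It is thus a local ring. Being a localization of $G$ that maps
onto $G/I_G$, it equals $G_\fq$. Therefore
\[
B/J\xrightarrow{\ \simeq\ }S/wS
\]
for some ideal $J$ of $B$. This ideal contains a monic polynomial $g\in R[y]$,
because $d$ is integral over $R$. Passing to completions we find
$J\widehat S=w\widehat S$, and so $JS=wS$.

Now Lemma~\ref{Excision} applies, and $(M',\varphi')$ is the base change of a space
$(N,\psi)$ in $\D_J(A_B)$. The complex $N[1/g]$ is acyclic since $g\in J$. The
composition $B\to S\xrightarrow{\Delta}R$ is evaluation at $y=0$, so
$(N,\psi)|_{y=0}\simeq(M,\varphi)$ by (b).\qed
\end{para}

\section{Proof of Lemma~\ref{Spec}}\label{PfSpec}

\begin{para}
{\bf The support.}
Let $\fq\subset B$ be a prime in $\supp N$. The zero set of $\fq+yB$ lies in
$\supp M$, which has dimension at most $\dim R-p-1$. By Krull's principal ideal
theorem $\dim B/\fq\leq\dim R-p$. As $B$ is regular local of dimension $\dim R+1$,
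this means $\hgt\fq\geq p+1$. The fibres of $R\to B$ have dimension at most one, so
$\hgt(\fq\cap R)\geq p$.

Let $\fa$ be the intersection of the ideals $\fq\cap R$, where $\fq$ runs over the
finitely many generic points of $\supp N$. Then $N\in\D_\fa(A_B)$ and
$\D_\fa(A)\subseteq\D^p(A)$. So it suffices to prove that the class of
$(M,\varphi)$ in $\W^i_\fa(A)$ is zero.
\end{para}

\begin{para}
{\bf The pencil.}
There is $e\in R[y]$ with $e(0)\in R^\times$ such that $(N,\psi)$ is defined over
$R[y][1/e]$, with support in the common zero set of $\fa$ and $g$. Denote reduction
modulo $\fm$ by a bar, and write $\bar g=y^m\bar c$ with $c\in R[y]$ and
$\bar c(0)\neq0$. Replacing $e$ by $ce$ we can assume that $\bar g$ divides
$y^m\bar e$.

Choose a monic $h\in R[y]$ with $\deg h\geq\deg e$ and $\bar h$ prime to $y\bar e$.
For instance, lift the monic scalar multiple of $1+y^n\bar e$ for large $n$. The
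polynomial
\[
F:=yh+se\ \in R[s][y]
\]
is monic in $y$. Put $E:=R[s][y]/(F)$. By Nakayama's lemma, a monic polynomial and
any other polynomial generate the unit ideal of $R[y]$ as soon as their reductions
are coprime. This gives:
\begin{itemize}
\item[(i)] $e$ is a unit in $E$, because $E/eE=\big(R[y]/(yh,e)\big)[s]=0$;
\item[(ii)] $E|_{s=0}=R\times R[y]/(h)$, and $g$ is a unit in the second factor;
\item[(iii)] $g$ is a unit in $E|_{s=1}=R[y]/(yh+e)$, because $y\bar h+\bar e$ is
prime to $y\bar e$.
\end{itemize}
\end{para}

\begin{para}
{\bf Conclusion.}
By (i) we can extend scalars from $R[y][1/e]$ to $E$ and form the class
\[
\eta:=\big[\tr_F(N_E,\psi_E)\big]\ \in\W^i_\fa(A[s]).
\]
The trace commutes with specializing $s$, and $N$ becomes acyclic over every ring
in which $g$ is a unit. So (iii) gives $\eta|_{s=1}=0$, while (ii) and~\ref{Trace}
give $\eta|_{s=0}=[M,\,h(0)^{-1}\varphi]$. By \eqref{HI} the latter class is zero.
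Multiplying forms by the unit $h(0)$ is an automorphism of $\W^i_\fa(A)$, and
therefore $[M,\varphi]=0$.\qed
\end{para}

\end{document}
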